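\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Translation invariance on tori]{Translation invariance of locally homogeneous structures on complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumitrescu and McKay stated that every holomorphic \((X,G)\)-structure on a complex torus of dimension one or two is translation invariant. In dimension two this is false. We give a short proof that the statement holds for all homogeneous curves and for all homogeneous surfaces outside three explicit families, and that it fails for every surface in those families. The proof does not use the classification of homogeneous surfaces. The same method proves translation invariance for algebraic models of any dimension.
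\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the complex homogeneous curves and surfaces \((X,G)\) for which every holomorphic \((X,G)\)-structure on a complex torus is translation invariant. The question is due to Dumitrescu and McKay \cite{DM}, who were led to it by Ghys's description of nonsingular codimension one foliations on tori \cite{Ghys}. Their Theorem~1 asserts that all homogeneous curves and surfaces have this property. \emph{That assertion is false, so it cannot be proved as stated.}

Here is a counterexample. Let \(X=\C^2\), and let \(G\) be the connected group of affine maps
\[
(x,y)\mapsto(e^tx+a,\;e^{it}y+b),\qquad t,a,b\in\C .
\]
The maps \((x+1,y)\), \((x+i,y)\) and \((x,e^{2\pi}y)\) belong to \(G\), the last with \(t=-2\pi i\). The quotient of the open set \(\C\times\C^*\subset X\) by the group they generate is the complex torus
\[
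T=\C/(\Z+i\Z)\times\C^*/e^{2\pi\Z},
\]
which thus has an \((X,G)\)-structure. A translation of the second factor is given in the charts by \((x,y)\mapsto(x,cy)\). This map belongs to \(G\) only when \(c\in e^{2\pi\Z}\). So no nontrivial translation of the second factor preserves the structure.

We prove the theorem of Dumitrescu and McKay for every model for which it is true, and we list the other models. The idea is to pull the Lie algebra of \(G\) back to the universal cover of the torus. By Liouville's theorem it consists of exponential polynomials, and so all translations normalize it. It also contains a nonzero constant vector field, which settles the case of curves. On a surface at most one constant field is missing. Adjoining that field produces two commuting periodic flows on \(X\), and their weights determine the model.

The argument of \cite{DM} runs through the classification of homogeneous surfaces \cite{McKay:surfaces}, using rigid geometric structures, deformation spaces and Cartan geometries. We need none of these. We do keep two ideas from \cite{DM}: the infinitesimal test for invariance (our lemma~\ref{lemma:test}), and the role of compact tori in the quotient of a larger group by \(G\).

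Our examples contradict two steps of \cite{DM}; we refer to the arXiv version. Section~6 there handles the model above, of Lie's type \(C8\), by enlarging \(G\) and asserting that the quotient contains no homogeneous complex torus. But the group of diagonal affine maps, modulo \(G\), is an elliptic curve. Section~5 treats discrete stabilizers \(H\) by asserting, for a developing map \(\delta\) lifted to \(G\), that \(\delta(x+\lambda)(h(\lambda)\delta(x))^{-1}\in H\). The element that lies in \(H\) is \((h(\lambda)\delta(x))^{-1}\delta(x+\lambda)\).

The closest later work is by Biswas and Dumitrescu \cite{BD}. Using canonical flat connections on pseudostable bundles, they state translation invariance in all dimensions whenever \(G\) has a holomorphic linear representation with discrete kernel. Our group \(G\) is a closed subgroup of \(GL(3,\C)\) with connected stabilizers, so their statement also needs a further hypothesis. Algebraicity of the model suffices, as we show by an elementary argument in section~\ref{section:algebraic}.

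\section{Notation and statement of results}

Throughout, \(G\) is a connected complex Lie group acting holomorphically, effectively and transitively on a complex manifold \(X\) of positive dimension. We identify the Lie algebra of a transformation group with the vector fields that it generates. Thus \(\exp\) is the time one flow and \(\Ad\) is push forward. Write \(\g\) for the Lie algebra of \(G\), \(\tilde X\) for the universal cover of \(X\), and \(\Gamma\) for the deck group of \(\tilde X\to X\). The fields of \(\g\) lift to \(\Gamma\)-invariant fields on \(\tilde X\).

Let \(T=V/\Lambda\) be a complex torus. A holomorphic \((X,G)\)-structure on \(T\) is given by a local biholomorphism \(\delta\colon V\to X\), the \emph{developing map}, and a morphism \(h\colon\Lambda\to G\), the \emph{holonomy}, with \(\delta(w+\lambda)=h(\lambda)\delta(w)\). As in \cite{DM}, the structure is \emph{translation invariant} if every translation is an automorphism of it. This means that for each \(v\in V\) there is \(g\in G\) with \(\delta(w+v)=g\delta(w)\) for all \(w\in V\).

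Consider the following simply connected homogeneous surfaces.
\[
\begin{array}{@{}lll@{}}\toprule
\text{type}&\tilde X&\g\\ \midrule
\mathrm A&\C^2&\C\partial_x\oplus F\partial_y\\
\mathrm B&\C^2\setminus\{0\}&\mathfrak{sl}(2,\C),\text{ acting linearly}\\
\mathrm C&\C^2&\langle\partial_x,\;x\partial_x+\alpha y\partial_y,\;\partial_y,\;x\partial_y,\dots,x^d\partial_y\rangle\\ \bottomrule
\end{array}
\]
Here \(\alpha\in\C\setminus\R\), \(d\ge0\), and \(F\ne0\) is a finite dimensional space of entire functions of \(x\) which \(d/dx\) maps bijectively to itself. Call \((X,G)\) \emph{exceptional} if \((\tilde X,\g)\) can be identified with a row of the table so that one of the following holds.
\begin{itemize}
\item[(A1)] The type is A, and \(\Gamma\) contains two translations \((x+s_j,y+t_j)\), \(j=1,2\), with \(t_1,t_2\) linearly independent over \(\R\).
\item[(A2)] The type is A, and \(\Gamma\) contains a map \((x+s,ky+t)\) with \(|k|\ne1\).
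\item[(B)] The type is B, and \(\Gamma\) contains a map \((qx,qy)\) with \(|q|\ne1\).
\item[(C)] The type is C.
\end{itemize}

Our main result is the corrected form of \cite[Theorem 1]{DM}.

\begin{theorem}\label{theorem:main}
Let \((X,G)\) be a complex homogeneous curve or surface. All holomorphic \((X,G)\)-structures on complex tori are translation invariant if and only if \((X,G)\) is not an exceptional surface.
\end{theorem}

Two further statements hold in every dimension. Translations always preserve the Lie algebra of local symmetries (proposition~\ref{proposition:symmetries}), and they preserve the structure itself when the model is algebraic (theorem~\ref{theorem:algebraic}).

The proof of theorem~\ref{theorem:main} uses four classical facts from Lie theory.
\begin{itemize}
\item[(L1)] A connected normal Lie subgroup of a simply connected Lie group is closed and simply connected \cite[Theorem 3.18.2]{Varadarajan}.
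\item[(L2)] The center of a connected Lie group lies in a connected abelian Lie subgroup \cite[Chapter XVI, Theorem 1.2]{Hochschild}.
\item[(L3)] A finite dimensional complex Lie algebra with an invertible derivation is nilpotent \cite{Jacobson}.
\item[(L4)] A finite dimensional Lie algebra of holomorphic vector fields on a disc is isomorphic to a subalgebra of \(\mathfrak{sl}(2,\C)\) (Lie; see \cite[Chapter 2]{Olver}).
\end{itemize}

\section{Local symmetries}

Fix a holomorphic \((X,G)\)-structure on \(T\), in any dimension. Pulling back by \(\delta\), we regard \(\g\) also as a Lie algebra of vector fields on \(V\). It spans every tangent space, and translation by \(\lambda\in\Lambda\) acts on it as \(\Ad h(\lambda)\). We identify \(V\) with the constant vector fields.

\begin{lemma}\label{lemma:test}
The structure is translation invariant if and only if \(V\subset\g\).
\end{lemma}
\begin{proof}
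If \(v\in V\cap\g\), then \(\delta(w+v)=\exp(v)\delta(w)\). Conversely, the pairs \((v,g)\) with \(\delta(\,\cdot+v)=g\delta\) form a closed subgroup of \(V\times G\), which has countably many components. If this subgroup projects onto \(V\), then so does its Lie algebra. For a pair \((v,\xi)\) in that Lie algebra, \(\xi\) pulls back to \(v\).
\end{proof}

The first half of the next proof is a holomorphic version of the classical link between translation invariant spaces of functions and exponential polynomials \cite{AK,Almira}. The second half extends \cite[Corollary 1]{DM} to nonalgebraic models.

\begin{proposition}\label{proposition:symmetries}
Every translation of \(V\) preserves \(\g\), so \([V,\g]\subset\g\). Moreover \(V\cap\g\ne0\).
\end{proposition}
\begin{proof}
Split \(\g\) into the joint generalized eigenspaces \(\g_\chi\) of the commuting translations by \(\Lambda\). Each contains a field \(\xi\ne0\) with \(\xi(w+\lambda)=\chi(\lambda)\xi(w)\). Choose a complex linear form \(\ell\) on \(V\) with \(\operatorname{Re}\ell=\log|\chi|\) on \(\Lambda\). Then \(|e^{-\ell}\xi|\) is periodic, so \(e^{-\ell}\xi\) is constant and \(\chi=e^\ell\) on \(\Lambda\).

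Therefore \(\Lambda\) acts unipotently on \(P_\ell=e^{-\ell}\g_\chi\), by matrices whose entries are polynomials in the integer coordinates of \(\lambda\). As \(\Lambda\) has a compact fundamental domain, the fields in \(P_\ell\) have polynomial growth, and so are polynomial. The translations preserving \(P_\ell\) form an algebraic subset of \(V\) containing the Zariski dense set \(\Lambda\). Hence all translations preserve \(P_\ell\), and so preserve \(\g=\bigoplus e^\ell P_\ell\).

The holomorphic function \(\det(\Ad g-1)\) vanishes on \(\exp\g\), since \(\Ad(\exp\xi)\) fixes \(\xi\). It therefore vanishes on \(G\). Pick \(\lambda\in\Lambda\) with \(\operatorname{Re}\ell(\lambda)\ne0\) for each of the finitely many nonzero \(\ell\) that occur. The eigenvalue \(1\) of \(\Ad h(\lambda)\) can only come from \(\ell=0\). So \(\g\) contains a nonzero polynomial field, and a suitable derivative of that field is a nonzero constant field in \(\g\).
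\end{proof}

\section{Exceptional models}

\begin{lemma}\label{lemma:examples}
For each exceptional surface \((X,G)\), some complex torus has a holomorphic \((X,G)\)-structure which is not translation invariant.
\end{lemma}
\begin{proof}
Take \(V=\C^2\) with coordinates \((z,w)\). Let \(\Lambda\) be the lattice generated by \((1,0)\), \((i,0)\) and the two vectors listed below, and let \(\delta\) be the listed local biholomorphism to \(\tilde X\) followed by \(\tilde X\to X\). In case (A2), put \(y_0=t/(1-k)\).
\[
\begin{array}{@{}llll@{}}\toprule
&\text{map to }\tilde X&\text{other generators}&\text{image of }\partial_w\\ \midrule
\text{(A1)}&(z,w)&(s_1,t_1),\ (s_2,t_2)&\partial_y\\
\text{(A2)}&(z,y_0+e^w)&(0,2\pi i),\ (s,\log k)&(y-y_0)\partial_y\\
\text{(B)}&(ze^w,e^w)&(0,2\pi i),\ (0,\log q)&x\partial_x+y\partial_y\\
\text{(C)}&(z,e^w)&(0,2\pi i),\ (0,2\pi i\alpha)&y\partial_y\\ \bottomrule
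\end{array}
\]
The field \(\partial_z\) corresponds to \(\partial_x\in\g\), or to \(y\partial_x\in\g\) in case (B). So \((1,0)\) and \((i,0)\) act through \(G\). The generator \((0,2\pi i\alpha)\) acts as the time \(2\pi i\) flow of \(x\partial_x+\alpha y\partial_y\in\g\). All remaining generators act through \(\Gamma\), and so leave \(\delta\) unchanged. Thus \(\delta\) is the developing map of a structure on \(V/\Lambda\). The last column shows that \(\partial_w\notin\g\), and lemma~\ref{lemma:test} applies.
\end{proof}

\begin{example}
All four cases occur. For (A1), take any \(F\) and \(X=\C\times E\), with \(E\) an elliptic curve. For (A2), take \(F=\C e^x\), with \(\Gamma\) generated by \((x+1,ey)\). For (B), take \(SL(2,\C)\) acting on a Hopf surface \((\C^2\setminus\{0\})/q^{\Z}\). The example in the introduction is (C), with \(\alpha=i\) and \(d=0\).
\end{example}

\begin{example}
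The theorem on nilpotent groups in \cite{DM} fails in dimension three. The fields \(\partial_x\), \(\partial_y+x\partial_z\), \(\partial_z\) generate a transitive action of the Heisenberg group on \(X=\C\times\C/(\Z+i\Z)\times\C\). The quotient map \(\C^3\to X\) is the developing map of a structure on \(\C^3/(\Z+i\Z)^3\), and \(\partial_y\notin\g\).
\end{example}

\section{Enlarging the Lie algebra}

\begin{lemma}\label{lemma:enlarge}
Suppose that \(X\) is a surface, and that some holomorphic \((X,G)\)-structure on a torus is not translation invariant. Then \(\g\) is an ideal of codimension one in a Lie algebra \(\fl\) of complete vector fields on \(\tilde X\), and there are commuting \(\xi_1,\xi_2\in\fl\) such that
\begin{enumerate}
\item their classes in \(\fl/\g\cong\C\) are linearly independent over \(\R\);
\item their time one flows belong to \(\Gamma\) and act trivially on \(\fl\).
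\end{enumerate}
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:test} and proposition~\ref{proposition:symmetries}, \(\fl=\g+V\) is a Lie algebra of vector fields on \(V\) in which \(\g\) is an ideal of codimension one. Lift \(\delta\) to \(\tilde\delta\colon V\to\tilde X\). The universal cover \(\tilde G\) of \(G\) acts on \(\tilde X\), and the stabilizer \(\tilde H\) of \(\tilde\delta(0)\) is connected.

We first make \(\fl\) act on \(\tilde X\). Choose \(\eta\in\fl\setminus\g\) vanishing at \(0\). The simply connected group with Lie algebra \(\fl\) is \(L=\tilde G\rtimes\exp(\C\eta)\). Since \(\ad\eta\) preserves the fields of \(\g\) that vanish at \(0\), the second factor normalizes \(\tilde H\). So \(L\) acts on
\[
L/(\tilde H\rtimes\exp(\C\eta))=\tilde G/\tilde H=\tilde X .
\]
The field induced by \(\eta\) on \(\tilde X\) pulls back to \(\eta\). Indeed the difference commutes with the transitive algebra \(\g\) and vanishes at \(0\), so vanishes everywhere. Consequently \(\tilde\delta(w+v)=\exp(v)\tilde\delta(w)\) for all \(v,w\in V\).

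Take \(\lambda\in\Lambda\setminus\g\), lift \(h(\lambda)\) to \(g\in\tilde G\), and put \(c=g^{-1}\exp\lambda\in L\). The transformation \(c\) of \(\tilde X\) covers the identity of \(X\) on the open set \(\tilde\delta(V)\), hence everywhere. So it is a deck transformation, and \(\Ad c\) fixes \(\g\) pointwise.

We claim that \(c\) is central in \(L\). It commutes with \(\tilde G\), and so with \(\exp\lambda=gc\). The field \(\zeta=(\Ad c)\lambda-\lambda\) lies in \(\g\), and commutes with \(\g\) because \(\Ad c\) fixes \(\g\). It is therefore fixed by \(\Ad h(\Lambda)\), so is periodic on \(V\), so is constant. Now
\[
\exp\lambda=c(\exp\lambda)c^{-1}=\exp(\lambda+\zeta)=\exp\lambda\,\exp\zeta,
\]
so \(\exp\zeta=1\) in \(\tilde G\). By (L1), applied to the central subgroup \(\exp(\R\zeta)\), we get \(\zeta=0\). Thus \(\Ad c\) fixes \(\g+\C\lambda=\fl\), as claimed.

Since \(\Lambda\) spans \(V\) over \(\R\), there are \(\lambda_1,\lambda_2\in\Lambda\) linearly independent over \(\R\) in \(\fl/\g\). By (L2), the associated central elements are \(c_j=\exp\xi_j\) with \(\xi_1,\xi_2\) commuting. Projecting to \(L/\tilde G=\fl/\g\) gives \(\xi_j\equiv\lambda_j\) modulo \(\g\).
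\end{proof}

\section{Normal forms}

A simply connected homogeneous space is determined by its Lie algebra and an isotropy subalgebra. So to find the type of \((\tilde X,\g)\), it is enough to compute \(\g\) in local coordinates near one point. A finite dimensional space of germs preserved by \(d/dx\) consists of exponential polynomials, so the space \(F\) can also be recognized locally.

\begin{lemma}\label{lemma:forms}
Under the hypotheses of lemma~\ref{lemma:enlarge}, \((\tilde X,\g)\) has type A or C, or else it has type B with \(\fl=\mathfrak{gl}(2,\C)\).
\end{lemma}
\begin{proof}
The operators \(\ad\xi_j\) commute and have trivial exponential. Hence \(\fl=\bigoplus_{m\in\Z^2}\fl_m\), where \(\ad\xi_j=2\pi i\,m_j\) on \(\fl_m\). Call \(m\) a \emph{weight} if \(\fl_m\ne0\).

\medskip
\emph{Case 1: the weights do not span \(\R^2\).}
Some nontrivial real combination \(\zeta\) of \(\xi_1,\xi_2\) is then central in \(\fl\), and \(\zeta\notin\g\). Near a point where \(\zeta\ne0\), pick a field of \(\g\) transverse to \(\zeta\), and coordinates in which these two fields are \(\partial_x\) and \(\zeta=\partial_y\). Every field of \(\g\) has the form \(a(x)\partial_x+b(x)\partial_y\). Let \(F\) be the space of functions \(f(x)\) with \(f\partial_y\in\g\). Then
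\[
[a\partial_x+b\partial_y,\,f\partial_y]=af'\partial_y .
\]
So \(d/dx\) preserves \(F\), and is bijective on it because \(1\notin F\). It follows that \(aF\subset F\).

If \(F\ne0\), multiplication by \(a\) has an eigenvector, so \(a\) is constant. This is type A.

If \(F=0\), the map to \(a(x)\partial_x\) embeds \(\g\) in the vector fields of one variable. By (L4), \(\g\) is the nonabelian algebra of dimension two or is \(\mathfrak{sl}(2,\C)\). In the first case the isotropy algebra is zero, which is type A with \(F=\C e^x\). In the second the isotropy algebra is a line \(\h\) annihilating the nonzero value of \(\zeta\) in \(\g/\h\). So \(\h\) is spanned by a nilpotent matrix, which is type B. A field on \(\C^2\setminus\{0\}\) commuting with \(\mathfrak{sl}(2,\C)\) is a multiple of \(x\partial_x+y\partial_y\), so \(\fl=\mathfrak{gl}(2,\C)\).

\medskip
\emph{Case 2: the weights span \(\R^2\).}
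First, \(\xi_1\) and \(\xi_2\) are transverse somewhere. If not, write \(\xi_2=f\xi_1\) near a point where \(\xi_1\ne0\). Then \(\xi_1f=0\). Some weight vector \(\eta\) is transverse to \(\xi_1\) there, and
\[
[\xi_2,\eta]=f[\xi_1,\eta]-(\eta f)\xi_1 .
\]
Both brackets are multiples of \(\eta\), so \(\eta f=0\). Thus \(f\) is constant and \(m_2=fm_1\) for every weight, a contradiction.

So \(\xi_1,\xi_2\) are coordinate fields near some point, and \(\fl_0=\langle\xi_1,\xi_2\rangle\). Since \([\fl,\fl]\subset\g\),
\[
\g=\C\theta\oplus\n,\qquad\n=\bigoplus_{m\ne0}\fl_m,\qquad\theta=\xi_2-\tau\xi_1,
\]
where \(\tau\notin\R\) by lemma~\ref{lemma:enlarge}(1). The eigenvalues \(2\pi i(m_2-\tau m_1)\) of \(\ad\theta\) on \(\n\) are nonzero, and they do not all lie on one real line through \(0\). Write \(\g_\mu\) for the \(\mu\)-eigenspace of \(\ad\theta\) in \(\g\).

Next, \(\n\) is a subalgebra. If not, \(\theta\) is the bracket of an element of \(\g_\mu\) with an element of \(\g_{-\mu}\), for some \(\mu\ne0\). Take an eigenvalue \(\nu\notin\R\mu\). On \(\bigoplus_{k\in\Z}\g_{\nu+k\mu}\) the operator \(\ad\theta\) is a commutator, so has trace zero. This forces \(\nu\in\R\mu\), a contradiction. By (L3), \(\n\) is nilpotent. Choose \(\zeta\ne0\) in its center with \([\theta,\zeta]=-b\zeta\), where \(b\ne0\).

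Suppose that all fields of \(\n\) are everywhere tangent to \(\zeta\). Then \(\theta\) is transverse to \(\zeta\) at any point \(o\) where \(\zeta\ne0\). In the coordinates \((x,y)\mapsto\exp(x\theta)\exp(y\zeta)o\) we have \(\theta=\partial_x\) and \(\zeta=e^{-bx}\partial_y\). The fields of \(\n\) commute with \(\zeta\), so have the form \(f(x)\partial_y\). As \(\ad\theta\) is invertible on \(\n\), this is type A.

Otherwise some \(\eta\in\n\) with \([\theta,\eta]=-a\eta\), \(a\ne0\), is transverse to \(\zeta\) somewhere. Take coordinates with \(\eta=\partial_x\) and \(\zeta=\partial_y\). After adding constants to them, \(\theta=ax\partial_x+by\partial_y\). The fields of \(\n\) have the form \(p(x)\partial_x+q(x)\partial_y\), and \(p,q\) are polynomials because \(\ad\partial_x\) is nilpotent on \(\n\). Each \(p\) is constant. For otherwise differentiation would give an element \(\kappa\in\n\) with \(\deg p=1\), and \((\ad\kappa)^k\partial_x\) would be nonzero for all \(k\). Since \(\n\) contains \(\partial_x\) and is closed under differentiation,
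\[
\n=\langle\partial_x,\partial_y,x\partial_y,\dots,x^d\partial_y\rangle
\]
for some \(d\ge0\). The eigenvalues of \(\ad\theta\) on \(\n\) are \(-a\) and \(ja-b\), \(0\le j\le d\). So \(\alpha=b/a\) is not real, and this is type C.
\end{proof}

\section{Tori of dimension one and two}

\begin{proof}[Proof of theorem~\ref{theorem:main}]
If \(X\) is a curve, then \(V\cap\g\ne0\) means \(V\subset\g\), so proposition~\ref{proposition:symmetries} and lemma~\ref{lemma:test} give translation invariance. Lemma~\ref{lemma:examples} deals with exceptional surfaces. It remains to show that a surface satisfying the hypotheses of lemma~\ref{lemma:enlarge} is exceptional. We go through the types in lemma~\ref{lemma:forms}. For type C there is nothing to prove.

For type B, \(\xi_1\) and \(\xi_2\) are matrices whose traces are linearly independent over \(\R\). So one of the deck transformations \(\exp\xi_j\) has determinant of modulus different from \(1\). It commutes with \(\mathfrak{sl}(2,\C)\), so is scalar. This is condition (B).

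For type A, note that \(F\partial_y=[\g,\g]\) is an ideal of \(\fl\), on which \(\ad\partial_x\) is invertible. Take \(\eta\in\fl\setminus\g\). After subtracting an element of \(F\partial_y\), we have \([\partial_x,\eta]=c\partial_x\) with \(c\) constant. On \(F\partial_y\) this gives
\[
\ad\eta-(\ad\partial_x)^{-1}(\ad\eta)(\ad\partial_x)=c\cdot\mathrm{id},
\]
and taking traces gives \(c=0\). So \(\eta=p(y)\partial_x+q(y)\partial_y\). For \(0\ne f\in F\), the field
\[
[f\partial_y,\eta]=fp'\partial_x+(fq'-pf')\partial_y
\]
lies in \(F\partial_y\), so \(p\) and \(q'\) are constant. Subtracting \(p\partial_x\), we may take \(\eta=(ay+b)\partial_y\ne0\). Let \(\phi_t\) be its flow on the \(y\)-line.

Write \(\xi_j=s_j\partial_x+f_j\partial_y+t_j\eta\) with \(f_j\in F\). The numbers \(t_1,t_2\) are linearly independent over \(\R\). The time one flow of \(\xi_j\) is
\[
(x,y)\mapsto\bigl(x+s_j,\;\phi_{t_j}(y)+u_j(x)\bigr),\qquad
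u_j(x)=\int_0^1e^{at_j(1-r)}f_j(x+rs_j)\,dr .
\]
Here \(u_j\in F\), because \(F\) is invariant under translation. This flow belongs to \(\Gamma\), so preserves \(\partial_x\). Hence \(u_j'=0\), and so \(u_j=0\). If \(a=0\), then \(\phi_{t_j}(y)=y+bt_j\), which gives condition (A1). If \(a\ne0\), then \(|e^{at_j}|\ne1\) for some \(j\), which gives condition (A2).
\end{proof}

\section{Algebraic models}\label{section:algebraic}

This section uses only lemma~\ref{lemma:test} and proposition~\ref{proposition:symmetries}. For linear \(G\), the following statement is a special case of the one in \cite{BD}.

\begin{theorem}\label{theorem:algebraic}
If \(G\) is a complex algebraic group and \(X=G/H\) with \(H\) an algebraic subgroup, then all holomorphic \((X,G)\)-structures on complex tori are translation invariant.
\end{theorem}
\begin{proof}
A quotient of a linear algebraic group by a closed normal subgroup is affine \cite[Theorem 6.8]{Borel}, so receives no nonconstant holomorphic map from \(T\). We use this twice.

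Replace \(X\) by its finite cover \(G/H^0\), and \(\Lambda\) by the finite index sublattice for which a lift of \(\delta\) is equivariant. This does not change \(\g\) as an algebra of fields on \(V\). So we may assume that \(H\) is connected and is the stabilizer of \(\delta(0)\). Let \(\h\) be its Lie algebra.

Let \(\rho\colon V\to GL(\g)\) be the action by translations, and let \(A\subset B\) be the Zariski closures of \(\rho(\Lambda)\) and \(\rho(V)\). The map \(T\to B/A\) is constant, so \(\rho(V)\subset A\subset\Ad G\). Differentiating, each \(v\in V\) is the sum of a field in \(\g\) and a field \(\zeta\) commuting with \(\g\).

Let \(N\) be the identity component of the normalizer of \(H\). It acts on \(X\) from the right, commuting with \(G\). The field \(\zeta\) is determined by its value at \(0\), which is an element of \(\g/\h\) annihilated by \(\h\). So \(\zeta\) is induced by the action of \(N\). Thus \(V\) lies in the Lie algebra of the algebraic group \(L\) obtained by dividing \(G\times N\) by the kernel of its action on \(X\).

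Elements of \(N\) that are central in \(G\) act on \(X\) as elements of \(G\). Hence \(L/G\) is a quotient of the linear algebraic group \(\Ad N\). For \(\lambda\in\Lambda\), the elements \(\exp\lambda\) and \(h(\lambda)\) of \(L\) agree on \(\delta(V)\), so are equal. Therefore \(\exp\colon V\to L\) induces a holomorphic map \(T\to L/G\). It is constant, so \(V\subset\g\).
\end{proof}

\section{Conclusion}

Translations of a complex torus always preserve the local symmetry algebra of a holomorphic \((X,G)\)-structure. They can fail to belong to it, but only for nonalgebraic models. For curves this never happens, and for surfaces it happens exactly for the exceptional models. We do not know the corresponding list in dimension three or more.

\end{document}
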